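\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathcal L}
\newcommand{\rb}{\bar r}
\newcommand{\NS}{\mathit{NS}}
\DeclareMathOperator{\discr}{discr}
\DeclareMathOperator{\tr}{tr}

\title{Sextic curves with 72 tritangents, without a computer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a proof, checkable by hand, that a smooth plane sextic has at most 72
tritangents and that exactly one curve attains this bound. This is only part
of a theorem of Degtyarev: we do not recover his exclusion of the values
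67--71 or his classification of the curves with 66 tritangents.
\end{abstract}

\maketitle

\section{Introduction}

The ground field is $\mathbb C$ throughout.

\subsection{Principal results}
A line is a \emph{tritangent} to a smooth sextic $C\subset\PP^2$ if the
equation of $C$ restricts to a square on it. Let $t(C)$ be the number of
tritangents. Bounding $t(C)$ is the degree~$2$ case of the problem of counting
lines on a polarized $K3$-surface, whose best known case is Segre's bound of
$64$ lines on a smooth quartic~\cite{Segre}.

The tritangents give a system of equiangular lines in $\R^{19}$, and
Elkies~\cite{Elkies} obtained $t(C)\le76$ in this way.
Degtyarev~\cite[Theorem~1.1]{Deg} then proved that one of the following holds:
$t(C)=72$ and $C$ is the curve
\begin{equation}\label{eq.curve}
z_0^6+z_1^6+z_2^6=10(z_0^3z_1^3+z_1^3z_2^3+z_2^3z_0^3),
\end{equation}
which appears in Mukai~\cite{Mukai}; or $t(C)=66$ and $C$ is one of two
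specific curves; or $t(C)\le65$. His proof examines several hundred
configurations in $23$ Niemeier lattices with the help of \texttt{GAP}.

The inequality $t(C)\le72$ also follows from the recent theorem that $\R^{19}$
contains at most $72$ equiangular lines. That theorem has two proofs, both
computer assisted. Djaljapayan, Liao, and Yu~\cite{DLY} use Niemeier lattices
and machine-checked certificates. Greaves, Phan, and Zhu~\cite{GPZ} enumerate
and eliminate $1704$ characteristic polynomials.

We prove the following statement with no machine computation.

\begin{theorem}[see \S\ref{S.proofs}]\label{th.main}
Every smooth sextic $C\subset\PP^2$ has $t(C)\le72$. Equality holds if and
only if $C$ is projectively equivalent to the curve~\eqref{eq.curve}.
\end{theorem}

\begin{remark}
Theorem~\ref{th.main} falls short of the full statement
of~\cite[Theorem~1.1]{Deg}. We do not prove that the values
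$67\le t(C)\le71$ are impossible, nor that only two curves have $t(C)=66$.
Our main step needs twelve lines outside every hyperplane
(Corollary~\ref{cor.12}), and we can guarantee this only when $t(C)\ge72$.
\end{remark}

\subsection{Contents of the paper}
In \S\ref{S.reduction} we embed the lattice spanned by the tritangents to a
Niemeier lattice $N$, orthogonally to a marked root $\rb$. The simplification
comes in \S\ref{S.approach}. If there are $72$ tritangents, no root of $N$ can
have a short nonzero projection to their span. This forces all or nearly all
of the irreducible component containing $\rb$ into the orthogonal complement,
which has rank~$5$. Hence that component is small, and about a dozen
configurations remain.

In \S\ref{S.bounds} we give a few elementary packing bounds. They are applied
in \S\S\ref{S.few}--\ref{S.24A1}, where a single configuration survives. The
corresponding curve is identified in \S\ref{S.proofs}.

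\subsection{Credits}
The embedding with a vector $\hbar$ of square $6$ and a marked root is
Degtyarev's~\cite{Deg}. So is the grouping of lines into Weyl orbits. The
surviving configuration, and most of the numerical bounds on single orbits,
occur in his tables. We use none of his results.

Lemma~\ref{lem.60} is due to Greaves~\cite{Greaves}; we include a proof, whose
first half follows~\cite{GKMS}. The frame operator inequality, the counting of
lines outside a hyperplane, and the exclusion of short dual vectors are all
used in~\cite{DLY}; see also~\cite{SZ}. What I have not seen elsewhere is
Lemma~\ref{lem.component} and the resulting treatment by hand.

\section{The reduction}\label{S.reduction}

\subsection{Lattices}\label{s.lattices}
A \emph{root} is a vector of square $2$. For an even lattice $L$, let
$\discr L=L^\vee/L$ be its discriminant form and $\ell_p(L)$ the minimal
number of generators of the $p$-part. Even overlattices correspond to
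isotropic subgroups of $\discr L$. A primitive sublattice of an even
unimodular lattice and its orthogonal complement have opposite discriminant
forms. We need the following case of~\cite[Theorem~1.12.2]{Nikulin}.

\begin{quote}
An even positive definite lattice of rank $21$ embeds primitively to a
Niemeier lattice if $\ell_p\le2$ for all odd $p$, $\ell_2\le3$, and its
discriminant form has an orthogonal summand of order $2$.
\end{quote}

We use the classification of Niemeier lattices and the basic properties of
their glue codes; see~\cite[Chapters 10, 11, 16, 18]{CS}. If $N$ has roots,
they span $N\otimes\R$, and all irreducible components have the same Coxeter
number $\kappa$. Then
\begin{equation}\label{eq.roots}
\sum_r(v\cdot r)^2=2\kappa v^2\qquad\text{for all $v\in N\otimes\R$},
\end{equation}
the sum running over all roots. The root systems having a component of rank at
most $5$ are
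\[
24A_1,\quad 12A_2,\quad 8A_3,\quad 6A_4,\quad 6D_4,\quad
4A_5\oplus D_4,\quad 2A_7\oplus2D_5.
\]

A \emph{minuscule} weight of an irreducible root system is a nonzero vector
whose products with the roots are $0,\pm1$. In $A_n$ these are the Weyl
conjugates of the fundamental weights $\omega_i$. One has
$\omega_i^2=i(n+1-i)/(n+1)$, and exactly $i(n+1-i)$ roots have product $1$
with $\omega_i$. In naming types of weights we do not distinguish $\omega_i$
from $\omega_{n+1-i}$. In $D_n$, with roots $\pm e_i\pm e_j$, the minuscule
weights are the \emph{vector weights} $\pm e_j$ and the spinor weights, of
square $n/4$. The weight $\omega_2$ of $A_3=D_3$ is a vector weight. By
triality, any minuscule weight of $D_4$ may be regarded as one.

\subsection{The covering $K3$-surface}
Let $X\to\PP^2$ be the double covering ramified over $C$, and let
$h\in\NS(X)$ be the pull-back of a line. This class is ample and $h^2=2$. Let
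$M$ be the lattice $h^\perp\subset\NS(X)$ with the sign of the form reversed,
and put $V=M\otimes\R$. Then $M$ is even and positive definite, of rank at
most $19$. It has no roots, by the Riemann--Roch theorem and ampleness.

A tritangent lifts to two $(-2)$-curves $l$ and $h-l$ of degree $1$. Thus it
gives a pair of vectors $\pm x=\pm(l-\frac12h)\in V$ of square $\frac52$, and
distinct tritangents give distinct pairs. All these vectors lie in one coset
of $M$, of order $2$. Any vector of square $\frac52$ in this coset is called a
\emph{line}. For two lines $x,x'$, both $x\pm x'$ are in $M$ and are not
roots. Hence
\begin{equation}\label{eq.angle}
x\cdot x'=\pm\tfrac12\qquad\text{unless $x'=\pm x$}.
\end{equation}

\emph{From now on we assume that $t(C)\ge72$.} Fix a set $\LL$ of $72$ lines,
no two of them opposite. Their signs may be changed whenever convenient.

\begin{lemma}\label{lem.60}
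In $\R^{18}$ there are at most $60$ vectors of square $\frac52$ with mutual
products $\pm\frac12$.
\end{lemma}

\begin{proof}
Suppose that there are $61$, and write their Gram matrix as $\frac12(5I+S)$.
The eigenvalues of $S$ are $-5$, taken $43$ times, and the roots
$\lambda_1,\dots,\lambda_{18}$ of a monic integral polynomial. From $\tr S=0$
and $\tr S^2=61\cdot60$ we get $\sum(\lambda_i-12)^2=17$.

Modulo $2$, the kernel of $S-12I$ is spanned by the all-one vector. So at most
one $\lambda_i$ equals $12$. The nonzero numbers $\lambda_i-12$ have integral
product, so their mean square is at least $1$. Therefore exactly one
$\lambda_i$ equals $12$, and the others equal $11$ or $13$.

Let $v$ be a primitive integral eigenvector for the eigenvalue $12$. All its
entries are odd, so $v^2\ge61$. On the other hand, the matrix
\[
(S+5I)(S-11I)(S-13I)=-17\,vv^{\mathsf T}/v^2
\]
is integral, so $v^2$ divides $17$. This is a contradiction.
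\end{proof}

\begin{corollary}\label{cor.12}
One has $\dim V=19$, and every nonzero linear form on $V$ is nonzero on at
least $12$ elements of $\LL$.\qed
\end{corollary}

Thus the transcendental lattice $T$ of $X$ has rank $2$. For a line $x$, the
class of $x$ in $\discr M$ has order $2$ and square $\frac12$, and
\begin{equation}\label{eq.discr}
\discr M\cong\langle x\rangle\oplus\discr T.
\end{equation}

\subsection{Embedding to a Niemeier lattice}
Take vectors $\hbar$ and $\rb$ of squares $6$ and $2$, orthogonal to each
other and to $V$. Let $E$ be the even lattice of rank $21$ generated by $M$,
$\hbar$, $\rb$, and $x+\frac12\hbar$, where $x$ is a line. By~\eqref{eq.discr},
\[
\discr E\cong\discr T\oplus\langle\tfrac13\hbar\rangle
 \oplus\langle\tfrac12\rb\rangle.
\]

\begin{proposition}\label{prop.embed}
There is an embedding of $E$ to a Niemeier lattice $N$ with the following
properties, where $K=N\cap V^\perp$ is the complement of rank $5$.
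\begin{enumerate}
\item The torsion of $N/M$ is a $3$-group.
\item Every vector of $N\cap(V\oplus\R\rb)$ has even product with $\rb$.
\item If $K\otimes\Z_3$ is unimodular, or is the sum of a unimodular lattice
and $\langle6\rangle$, then $N\cap V=M$. In particular, $V$ then contains no
root of $N$.
\end{enumerate}
\end{proposition}

\begin{proof}
Consider even overlattices $\hat E\supset E$ whose index is a power of $3$. By
\S\ref{s.lattices}, such a lattice embeds primitively to a Niemeier lattice
if $\ell_3(\hat E)\le2$. This inequality holds when $\hat E$ is maximal, since
the $3$-part of its discriminant form is then anisotropic.

Among all primitive embeddings $\hat E\subset N$, choose one for which the
index of $M$ in $\hat M=\hat E\cap V=N\cap V$ is least. Statements (1) and (2)
hold because $[\hat E:E]$ is a power of $3$.

For (3), suppose that $\hat M\ne M$, and take $M_1\supset M$ of index $3$ in
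$\hat M$. By assumption, the $3$-part of $\discr\hat M=-\discr K$ is either
trivial or generated by an element of order $3$ and square $-\frac23$. Also,
$\ell_3(M_1)\le2$. If $\ell_3(M_1)\le1$, then $E+M_1$ embeds primitively,
contrary to our choice.

Otherwise, the $3$-part of $\discr M_1$ is $(\Z/3)^2$ or $\Z/3\oplus\Z/9$. In
both cases it contains an element $\gamma$ of order $3$ and square
$-\frac23$. Indeed, a nondegenerate binary form over $\F_3$ takes both nonzero
values, and in the second case the summand $\Z/3$ is isometric to the $3$-part
of $\discr\hat M$. Adjoin $\gamma+\frac13\hbar$ to $E+M_1$. The resulting
lattice has $\ell_3=1$ and meets $V$ in $M_1$, again contrary to our choice.
\end{proof}

We fix such an embedding. By (1), \emph{$2r\notin M$ for every root $r$ of
$N$}.

\section{The approach}\label{S.approach}

\subsection{The frame operator}
The operator $F=\sum_{x\in\LL}x\otimes x$ on $V$ has $\tr F=180$ and,
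by~\eqref{eq.angle}, $\tr F^2=1728$. Put
\[
f(e)=180e+\sqrt{432\,e(19-e)}.
\]
This function increases on $[0,9]$, and
\[
f(1)<269,\quad f(\tfrac43)<341,\quad f(4)<881,\quad
f(6.53)<1363,\quad f(8)<1635.
\]

\begin{lemma}\label{lem.frame}
Let $P$ be a self-adjoint operator on $N\otimes\R$ with $0\le P\le1$. Let
$\sigma=\sum_{x\in\LL}x\cdot Px$, and let $e$ be the trace of the compression
of $P$ to $V$. Then
\[
(19\sigma-180e)^2\le432\,e(19-e).
\]
In particular, $19\sigma\le f(e_0)$ whenever $e\le e_0\le9$.
\end{lemma}

\begin{proof}
Let $P_V$ be the compression. Apply the Cauchy--Schwarz inequality to
$F-\frac{180}{19}I$ and $P_V-\frac e{19}I$. Their squared norms are
$\frac{432}{19}$ and at most $e-\frac{e^2}{19}$, respectively.
\end{proof}

\subsection{Projections of roots}
For a root $r\in N$, let $j(r)=r\cdot\hbar$. Call $r$ \emph{even} or
\emph{odd} according to the parity of $j(r)$. Since $x+\frac12\hbar\in N$, the
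product of $r$ with a line $x$ lies in $\frac12j(r)+\Z$. In particular, all
roots in $K$ are even.

\begin{lemma}\label{lem.short}
Let $r$ be a root and $w$ its orthogonal projection to $V$.
\begin{enumerate}
\item If $r$ is even and $w\ne0$, then $w^2\ge\frac32$.
\item If $r$ is odd, then $w^2>\frac54$.
\item One has $|j(r)|\le2$, and $r\in K$ if $|j(r)|=2$.
\item One has $|x\cdot r|\le1$ for every line $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Corollary~\ref{cor.12}, there are twelve lines with $x\cdot w\ge1$.
Their sum $s$ has $s^2\le96$ and $s\cdot w\ge12$. Hence $w^2\ge144/96$.

(2) Let $P$ be the projection to $\R w$. Then $e=1$ and $\sigma\ge18/w^2$. If
$w^2\le\frac54$, we get $19\sigma>273>f(1)$.

(3) This follows from (1), (2), and $w^2\le2-j(r)^2/6$.

(4) In any case $|x\cdot r|\le\sqrt5$. Suppose that $x\cdot r>1$ and that
$j(r)\ge0$, as we may after changing both signs. If $j(r)=0$, then
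$x\cdot r=2$, and $x+\frac12\hbar-r$ is a root with $j=3$. If $j(r)=1$, then
$x\cdot r=\frac32$, and $x+\frac12\hbar-r$ is a root with $j=2$ that is not
orthogonal to $x$. Both cases, as well as $j(r)=2$, contradict (3). Since $-x$
is also a line, this proves the claim.
\end{proof}

\subsection{The marked component}
Let $Y$ be the irreducible component of the root system of $N$ that contains
$\rb$.

\begin{lemma}\label{lem.component}
One of the following holds:
\begin{enumerate}
\item $Y\subset K$;
\item $Y$ is of type $A_2$, and its only even roots are $\pm\rb$;
\item $Y$ is of type $A_3$, and its even roots form a subsystem $A_2\subset K$
not orthogonal to $\hbar$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal R$ be the set of roots $r$ with $r\cdot\rb=1$. Together with
$\rb$, it generates $Y$. Indeed, a root that is orthogonal to $\rb$ but not to
$\mathcal R$ is a difference of two elements of $\mathcal R$, and $Y$ is
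irreducible.

Let $r\in\mathcal R$ have projection $w$ to $V$. If $r$ is even and $w\ne0$,
Lemma~\ref{lem.short}(1) forces $r=w+\frac12\rb$, contrary to
Proposition~\ref{prop.embed}(2). So the even roots of $\mathcal R$ lie in $K$.
If $r$ is odd, then $w^2\le2-\frac12-\frac16=\frac43$.

We claim that all odd roots of $\mathcal R$ have the same projection up to
sign. Let $r,r'$ be two of them, with projections $w\ne\pm w'$. Replacing $r'$
with $\rb-r'$ if necessary, we can assume that $r\cdot r'=1$. Then $r-r'$ is
an even root, so $(w-w')^2\ge\frac32$ and $w\cdot w'\le\frac7{12}$. The
projections of $r,r'$ to $K\otimes\R$ have squares less than $\frac34$, so
$w\cdot w'>0$. Therefore $P=\frac12(w\otimes w+w'\otimes w')$ satisfies
$0\le P\le1$. It has $e\le\frac43$ and $\sigma\ge18$. This contradicts
$f(\frac43)<341$, and the claim is proved.

If $\mathcal R$ has no odd roots, then $Y\subset K$. Otherwise, every root of
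$Y$ projects to an integral multiple of $w$, hence to $0$ or $\pm w$. So, for
a suitable basis of $Y$, one simple root $\alpha$ projects to $w$, and the
others form a basis of $Y\cap K$.

The projection of $\alpha$ to the span of $Y\cap K$ has square at most
$2-w^2<\frac34$. It is a sum of nonzero weights, one for each component of
$Y\cap K$. The only nonzero weights of square less than $\frac34$ are those of
square $\frac12$ in $A_1$ and $\frac23$ in $A_2$. Thus $Y\cap K$ is $A_1$ or
$A_2$, and $Y$ is $A_2$ or $A_3$, respectively. In the second case, if
$\hbar$ were orthogonal to $Y\cap K$, we would have
$w^2\le2-\frac23-\frac16<\frac54$.
\end{proof}

\section{Counts and bounds}\label{S.bounds}

\subsection{Shapes}\label{s.shapes}
Choose a Weyl chamber containing $\hbar$. The \emph{shape} of $\hbar$ is the
list of its nonzero projections to the irreducible components. By
Lemma~\ref{lem.short}(3), the projection to a component $A_n$ is a sum of at
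most two fundamental weights. Write $\rho=\omega_1+\omega_n$ for the highest
root. For $n\le3$ the possible projections and their squares are
\[
\begin{array}{l|l}
A_1&\omega:\frac12,\quad\rho:2\\[2pt]
A_2&\omega:\frac23,\quad\rho:2,\quad2\omega:\frac83\\[2pt]
A_3&\omega_1:\frac34,\quad\omega_2:1,\quad\rho:2,\quad
 \omega_1+\omega_2:\frac{11}4,\quad2\omega_1:3,\quad2\omega_2:4.
\end{array}
\]
The square of each non-minuscule entry exceeds the minimum in its class modulo
the root lattice by $2$, except for $2\omega_2$, where the excess is $4$. The
minimum in the class of $\hbar$ is $0$, $4$, or $6$. Hence there are three
possibilities:
\begin{itemize}
\item all nonzero projections are minuscule;
\item exactly one is not minuscule, and it is not $2\omega_2$;
\item the shape is $\rho^3$ or $\rho\,(2\omega_2)$.
\end{itemize}

\subsection{Cells}
In each configuration we fix a subspace $K'\subset K\otimes\R$ containing
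$\hbar$, such that every even root either lies in $K'$ or is orthogonal to it.
Unless stated otherwise, $K'$ is spanned by $\hbar$, the roots with $j=2$, and
$Y\cap K$. Let $\Phi$ be the system of roots orthogonal to $K'$, and let $W$
be its Weyl group. Write
\[
(K')^\perp=(\Phi\otimes\R)\oplus U,\qquad K''=(K\otimes\R)\cap(K')^\perp,
\]
the sum being orthogonal. Then $\dim K''=5-\dim K'$.

By Lemma~\ref{lem.short}(4), the projection of a line $x$ to a component of
$\Phi$ is zero or minuscule. In the latter case we say that $x$ \emph{meets}
this component. The projection of $x$ to $U$ is its \emph{residue}.

Let $R_i$ be the number of roots with $j=i$. Applying~\eqref{eq.roots} to
$\hbar$ gives $R_1=6\kappa-4R_2$. Applying it to $x$, whose products with the
odd roots are $\pm\frac12$, gives
\begin{equation}\label{eq.degree}
d:=\#\{r\in\Phi\mid x\cdot r=1\}=\kappa+R_2.
\end{equation}
A component $A_1$ met by $x$ contributes $1$ to $d$, and a component $A_2$
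contributes $2$. A component $A_3$ contributes $3$ or $4$, for a weight of
type $\omega_1$ or $\omega_2$, respectively.

The \emph{cell} of $x$ is the set of pairs $\pm x'$ of lines with $x'\in Wx$.
Its \emph{type} lists the components met by $x$. The bounds below hold for
whole cells. In the case analysis we count only the members of $\LL$.

\begin{lemma}\label{lem.share}
If $x,x'$ belong to different cells, then $y\cdot y'=\pm\frac12$ for all
$y\in Wx$ and $y'\in Wx'$. Consequently:
\begin{enumerate}
\item two different cells meet at most one common component;
\item a component $A_3$ is met with weight $\omega_2$ by at most one cell, and
a component $A_5$ is met with weight $\omega_3$ by at most one cell.
\end{enumerate}
\end{lemma}

\begin{proof}
Both $y\pm y'$ lie in $N$, so $y\cdot y'\in\frac12+\Z$. If this product is
$\frac32$, then $y-y'\in\Phi$, and the reflection in this root takes $y$ to
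$y'$. The value $-\frac32$ is excluded in the same way, and $\pm\frac52$
means that $y'=\pm y$.

The group $W$ acts on the components independently. Each common component lets
$y\cdot y'$ vary by at least $1$, and by at least $2$ in the cases named in
(2).
\end{proof}

Call two roots $r,r'$ \emph{equivalent} if $r+r'$ or $r-r'$ lies in $M$. A
vector of $K''$ orthogonal to one of them is orthogonal to the other.

\begin{lemma}\label{lem.cells}
The following bounds hold for the cell of a line $x$.
\begin{enumerate}
\item If $x$ meets a component $A_n$ with weight of type $\omega_1$, the cell
has at most $|Wx|/(n+1)$ elements.
\item A cell of type $A_1^3$ has at most $3$ elements. If it has $3$, its three
roots are equivalent. There are no cells of type $A_1^4$.
\item The elements of a cell of type $A_1^5$ are linearly independent, so
there are at most $5$. If there are at least $3$ \textup(at least
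$4$\textup), then three \textup(four\textup) of the five roots are equivalent.
\item Let $x=e+z$, where $e$ is the projection of $x$ to some component and is
a vector weight. Then the cell has at most $|Wz|+1$ elements, and at most
$\frac12|Wz|+1$ if $-z\in Wz$.
\item A cell of type $A_3^3$ with all weights of type $\omega_1$ has at most
$12$ elements.
\end{enumerate}
\end{lemma}

\begin{proof}
We use repeatedly that no two lines differ by a root, and that $2r\notin M$
for a root $r$.

(1) The $n+1$ conjugates of $\omega_1$ differ pairwise by roots.

(2) The lines in $Wx$ are pairwise nonadjacent vertices of a cube. Three such
vertices differ pairwise in two coordinates, which gives the equivalences.
Four such vertices would satisfy $x_1+x_2-x_3-x_4=\pm2r$ for a root $r$. For
type $A_1^4$, the residue $a$ has square $\frac12$. Then $2a\in N$ would be a
root orthogonal to both $K'$ and $\Phi$, which is absurd.

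(3) The residue is zero. Represent each element as
$\frac12\sum\epsilon_ir_i$ with $\prod\epsilon_i=1$. By~\eqref{eq.angle}, any
two such vectors differ in exactly two signs. So all mutual products equal
$\frac12$, and the Gram matrix is nonsingular. Given three vectors, we can
assume that the second and third differ from the first in positions $\{1,2\}$
and $\{1,3\}$. A fourth one cannot differ from the first in $\{2,3\}$, as in
(2). So it differs in $\{1,4\}$ or $\{1,5\}$.

(4) Two lines in $Wx$ with the same part $z$ must be $z\pm e_j$, and then
$2e_j\in M$. This happens for at most one $j$, because $e_i+e_j$ is a root. If
$z$ and $z'\ne z$ both occur twice, then $z\cdot z'+1$ and $z\cdot z'-1$ are
both products of lines, which forces $z'=-z$. So $Wx$ contains at most
$|Wz|+1$ lines if $-z\notin Wz$. If $-z\in Wz$, it contains at most $|Wz|+2$
lines, and they come in opposite pairs.

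(5) The lines in $Wx$ correspond to the solutions of $a+b+c=0$, where $a,b,c$
range over three $4$-element subsets $A,B,C\subset N/M$. The group $N/M$ has
no elements of order $2$ or $5$.

Suppose that there are at least $13$ solutions. Then some $c_0$ occurs in
four of them, so $-c_0-B=A$. Each other $c$ occurs in $|A\cap(A+\delta)|$
solutions, where $\delta=c_0-c$. This number is not $4$, as otherwise
$4\delta=0$. So it is $3$ for three distinct values of $\delta$. Hence, for
some $\delta'\ne\pm\delta$, the twelve differences of distinct elements of $A$
are $\pm\delta,\pm\delta'$, each taken three times.

Since $|A\cap(A+\delta)|=3$, either $A$ is a progression with step $\delta$,
or $3\delta=0$ and $A$ contains a coset of $\langle\delta\rangle$. In the
first case $\{2\delta,3\delta\}=\{\pm\delta'\}$, so $5\delta=0$. In the second
case the fourth point gives three distinct differences other than
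$\pm\delta$. Both are impossible.
\end{proof}

\begin{lemma}\label{lem.66}
It is impossible that $\Phi=4A_2\oplus6A_1$ and $d=4$.
\end{lemma}

\begin{proof}
The types are $A_2^2$ and $A_2A_1^2$. By Lemma~\ref{lem.share}, there are at
most $6$ cells of the first type and at most $4\cdot3$ of the second. By
Lemma~\ref{lem.cells}(1), $|\LL|\le6\cdot3+12\cdot4=66$.
\end{proof}

\section{Root systems with few components}\label{S.few}

\begin{proposition}\label{prop.few}
The marked component $Y$ has rank at most $3$.
\end{proposition}

\begin{proof}
Suppose not. Then $Y\subset K$ by Lemma~\ref{lem.component}, so $Y$ has rank
$4$ or $5$. All its roots are even, so the projection $\hbar_Y$ of $\hbar$ to
$Y$ is zero or twice a minuscule weight.

Let $Y=A_4$ or $D_4$. Then $\hbar'=\hbar-\hbar_Y$ has square $6$,
$\frac{14}5$, $\frac65$, or $2$. The value $\frac65$ cannot occur: the class of
$\hbar$ modulo the root lattice would then have minimum $\frac45+\frac65=2$.
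Hence $K\otimes\Z_3=(Y\otimes\Z_3)\oplus\Z_3\hbar'$ is as in
Proposition~\ref{prop.embed}(3). But every other component has a simple root
orthogonal to $\hbar$, since at most two of its simple roots have $j\ne0$.
Such a root lies in $V$, a contradiction.

If $Y$ has rank $5$, it spans $K\otimes\R$, so $\hbar=\hbar_Y$. This forces
$Y=A_5$ and $\hbar=2\omega_3$. Then $\Phi=3A_5\oplus D_4$ and $U=0$. Since
$x^2=\frac52$, a line has one of two types.
\begin{itemize}
\item It meets all three $A_5$ with weights of type $\omega_1$. There is at
most one such cell, and it has at most $36$ elements.
\item It meets $D_4$ and one $A_5$, the latter with weight $\omega_3$. There
are at most three such cells, each with at most $\frac{20}2+1$ elements by
Lemma~\ref{lem.cells}(4).
\end{itemize}
Thus $|\LL|\le69$.
\end{proof}

\section{The lattice $N(8A_3)$}\label{S.8A3}

\begin{proposition}
The root system of $N$ is not $8A_3$.
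\end{proposition}

\begin{proof}
By Lemma~\ref{lem.component}, either $Y\subset K$ and $\hbar_Y$ is $0$,
$2\omega_1$, or $2\omega_2$, or else $\hbar_Y=\omega_1+\omega_2$. We go through
the shapes allowed by \S\ref{s.shapes}, starting with four that need no
counting.

The shape $\omega_1^8$ leaves no room for $Y$. The shape $\omega_2^6$ does not
occur, because the glue words of order $2$ have weight $4$ or $8$. For
$\rho^3$, the lattice $K$ would contain $Y$ and three more roots, and so have
rank at least $6$. If the shape consists of $\rho$ and minuscule weights, then
$K\otimes\R$ is spanned by $Y$, $\rho$, and the vector $\hbar-\rho$ of square
$4$. So $K\otimes\Z_3$ is unimodular, whereas any third component has a root
in $V$. This contradicts Proposition~\ref{prop.embed}(3).

Five shapes remain.

\smallskip\noindent
\emph{Shape $\omega_1^4\omega_2^3$.} Here $\Phi=4A_2\oplus6A_1$ and $d=4$, so
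Lemma~\ref{lem.66} applies.

\smallskip\noindent
\emph{Shape $(\omega_1+\omega_2)\,\omega_1^3\omega_2$.} The two roots with
$j=2$ span a subsystem $A_2\subset K$. The part of $\hbar$ orthogonal to it
has square $\frac{10}3$. There are $R_1=16$ roots with $j=1$. Three of them
lie in the first component, and their projections to $V$ have square at most
$\frac43$. For the other $13$ this square is at most $2-\frac3{10}$.

Let $P=\frac14\sum_{j(r)=1}r\otimes r$. Then $0\le P\le1$
by~\eqref{eq.roots}. We have $\sigma=72$ and
$e\le\frac14(4+13\cdot\frac{17}{10})<6.53$. Hence $19\sigma=1368$ contradicts
Lemma~\ref{lem.frame}.

\smallskip
In the last three cases, let $K'$ be spanned by $\hbar$ and the roots with
$j=2$. We record the type of a cell by the contributions to $d$, and use
Lemmas~\ref{lem.share} and~\ref{lem.cells}.

\smallskip\noindent
\emph{Shape $(2\omega_1)\,\omega_1^4$.} Here $\Phi=3A_3\oplus4A_2$ and $d=7$.
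Cells of type $3+2+2$ use distinct pairs of components $A_2$. So there are at
most $6$ of them, each with at most $9$ elements. There are at most $3$ cells
of type $4+3$, each with at most $5$ elements. The total is at most $69$.

\smallskip\noindent
\emph{Shape $(2\omega_1)\,\omega_2^3$.} Here $\Phi=4A_3\oplus6A_1$ and $d=7$.
Since $x^2=\frac52$, the types are $3+3+1$, $4+3$, and $4+1+1+1$. The first two
types use a pair of components $A_3$. So they give at most $6$ cells, each with
at most $8$ elements. There are at most $4$ cells of the last type, each with
at most $5$ elements. The total is at most $68$.

\smallskip\noindent
\emph{Shape $\rho\,(2\omega_2)$.} Here $\Phi=6A_3\oplus A_1$ and $d=9$. Cells
of type $3+3+3$ give triples in a $6$-set, any two sharing at most one point.
So there are at most $4$ of them, each with at most $12$ elements. There are at
most $3$ cells of type $4+4+1$, each with at most $7$ elements. The total is at
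most $69$.
\end{proof}

\section{The lattice $N(12A_2)$}\label{S.12A2}

\begin{proposition}
The root system of $N$ is not $12A_2$.
\end{proposition}

The shapes to be considered are $\rho^3$, $\omega^6\rho$, $\omega^9$, and
$\omega^5(2\omega)$.

\subsection{Shapes $\rho^3$ and $\omega^6\rho$}
For $\rho^3$ we have $\hbar_Y=0$ and $Y\subset K$. So
$K\otimes\Z_3=(A_2\oplus3A_1)\otimes\Z_3$, and
$A_2\otimes\Z_3\cong\langle2\rangle\oplus\langle6\rangle$. The other eight
components lie in $V$, contrary to Proposition~\ref{prop.embed}(3).

For $\omega^6\rho$, the lattice $K$ contains the vector $\hbar-\rho$ of square
$4$. If $\hbar_Y=\omega$, an odd root of $Y$ would have projection to $V$ of
square at most $2-\frac12-\frac14$, contrary to Lemma~\ref{lem.short}(2). So
$\hbar_Y=0$ and $Y\subset K$. Then $\Phi=4A_2\oplus6A_1$ and $d=4$, and
Lemma~\ref{lem.66} applies.

\subsection{Shape $\omega^9$}
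Here $d=3$ and $\dim U=8$. A cell of type $A_2A_1$ has at most $2$ elements
and residue of square $\frac43$. A cell of type $A_1^3$ has at most $3$
elements and residue of square $1$.

If $\hbar_Y=\omega$, then $\Phi=3A_2\oplus8A_1$. There are at most $24$ cells
of the first type and $8$ of the second. As $24\cdot2+8\cdot3=72$, all these
bounds are attained. The projection $P$ to $U$ then has
$\sigma=48\cdot\frac43+24=88$ and $e\le8$. This contradicts $f(8)<1635$.

If $\hbar_Y=0$, then $\Phi=2A_2\oplus9A_1$ and $\dim K''=2$. There are at most
$18$ and $12$ cells of the two types, and again all bounds are attained. The
twelve triples cover all pairs, so the nine roots of $9A_1$ are equivalent.
Choose $k\in K''$, $k\ne0$, orthogonal to them. Then $k$ is orthogonal to the
residues of the twelve triples.

By Lemma~\ref{lem.share}, these residues have product $0$ for intersecting
triples and $\pm\frac12$ for disjoint ones. Each triple is disjoint from two
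others. So their Gram matrix $G$ has rank at least
$(\tr G)^2/\tr G^2=144/18=8$, and $k\perp U$. Finally, a cell of type $A_2A_1$
uses two distinct weights of its component $A_2$, and both must be orthogonal
to $k$. Hence $k=0$, a contradiction.

\subsection{Shape $\omega^5(2\omega)$}
Let $K'$ be spanned by $\hbar$ and the roots with $j=2$. Then
$\Phi=6A_2\oplus5A_1$, $d=5$, $\dim U=4$, and $\dim K''=2$. Let
$r_1,\dots,r_5$ be the roots of $5A_1$.

In the component of $N$ containing $r_c$, the projection of a line is
$\pm\frac12r_c$ or $\pm\frac12\omega$, since its products with the odd roots
are $\pm\frac12$. For a line $x$ of type $A_2A_1^3$, the glue word of $2x$
would therefore have weight $3$. This is impossible in the ternary Golay code.
So the types are $A_2^2A_1$ and $A_1^5$.

There is at most one cell of type $A_1^5$; let $m\le5$ be its size. The other
$72-m$ lines have residues of square $\frac23$. Lemma~\ref{lem.frame} for the
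projection to $U$ gives $19\cdot\frac23(72-m)<881$, that is, $m\ge3$. By
Lemma~\ref{lem.cells}(3), we can assume that $r_1,r_2,r_3$ are equivalent.
Choose $k\in K''$, $k\ne0$, orthogonal to them. Since $k$ is orthogonal to the
lines of type $A_1^5$, we have $k\cdot r_4=\pm k\cdot r_5$. This number is zero
if $m\ge4$.

View the six components $A_2$ as vertices. A cell of type $A_2^2A_1$ is then
an \emph{edge}, with \emph{color} $c$ if it meets $r_c$. There is at most one
cell on each pair of vertices, and edges of the same color are disjoint. Let
$y$ be the size of an edge, so that
\[
\sum y=72-m\ge67.
\]
The lines of an edge have the form $a+\alpha+\beta\pm\frac12r_c$. For each
sign, the pairs $(\alpha,\beta)$ that occur form a partial matching between two
triples of weights. The two matchings are disjoint.

Call a vertex \emph{null} if it is orthogonal to $k$, and let $s$ be the number
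of null vertices. We claim the following bounds on $y$:
\[
\begin{array}{l|ccc}
\text{null ends of the edge}&2&1&0\\\hline
k\cdot r_c=0&6&4&4\\
k\cdot r_c\ne0&3&4&5
\end{array}
\]
With two null ends and $k\cdot r_c\ne0$, only one sign can occur. With one null
end, the sign determines the value of $k$ on the weight at the other end. At
most two weights there share this value. If, in addition,
$k\cdot a=k\cdot r_c=0$, then only one weight is possible and $y\le2$.

Suppose that there are no null ends and $y\ge5$. One matching is perfect, say
$\{(\alpha_i,\beta_i)\}$. Summing over it shows that
$k\cdot\beta_i=-k\cdot\alpha_i$. The other matching cannot contain both
$(\alpha_i,\beta_j)$ and $(\alpha_j,\beta_i)$, as this would give
$2r_c\in M$. So, after renumbering, it contains $(\alpha_1,\beta_2)$ and
$(\alpha_2,\beta_3)$. Then the numbers $k\cdot\alpha_i$ form a progression
with step $\pm k\cdot r_c$. This step is nonzero, because the vertex is not
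null. Hence $(\alpha_3,\beta_1)$ cannot occur, and the claim follows.

By Lemma~\ref{lem.share}, the residues of two edges have product
$\pm\frac16$ if the edges share a vertex, $0$ if they have the same color, and
$\pm\frac12$ otherwise.

\smallskip\noindent
\emph{Case $k\cdot r_4\ne0$.} Then $m=3$ and $\sum y=69$. Each of the colors
$1,2,3$ contributes at most $12+2\lfloor s/2\rfloor$, and each of the colors
$4,5$ at most $15-s$. Hence $s=4$ or $s=6$.

If $s=4$, each of the first three colors must have two edges between null
vertices. These are all such edges. So the colors $4,5$ have at most two edges
each, and $\sum y\le48+20$, a contradiction.

If $s=6$, the first three colors contribute at least $51$, so each has three
edges. The three residues of color $c$ are pairwise orthogonal. They span the
hyperplane of $U$ orthogonal to the component of $N$ containing $r_c$. These
hyperplanes are distinct and orthogonal to $k$, so $k\perp U$. Then there are
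no edges of colors $4,5$, and $\sum y\le54$, a contradiction.

\smallskip\noindent
\emph{Case $k\cdot r_4=0$.} Now $67\le60+2\binom s2$, so $s\ge4$. For
$s=4,5,6$, the number of edges with two null ends is at least $6,8,12$,
respectively. Their residues are orthogonal to $k$, and we claim that they span
$U$. For $s\ge5$, four of these edges share a vertex, and their Gram matrix is
diagonally dominant. For $s=4$, the Gram matrix $G$ of the six residues has
$\tr G=4$ and $\tr G^2\le\frac{29}6$, so its rank exceeds $3$.

Thus $k\perp U$. It follows that $s\ne6$, and that $y\le2$ for all edges with
one null end. If $s=4$, then $\sum y\le36+16+4$, a contradiction. If $s=5$,
the last vertex is met by at most $10$ lines of $\LL$, and by at least one,
since $\sum y>60$. This contradicts Corollary~\ref{cor.12}.\qed

\section{The lattice $N(24A_1)$}\label{S.24A1}

We are left with the root system $24A_1$. Thus $N$ is generated by orthogonal
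roots $r_p$, indexed by $24$ points, and by the vectors
$\frac12\sum_{p\in c}r_p$, where $c$ is a word of the binary Golay code. We
identify $\rb$ with its index. The shapes are $\rho^3$, $\omega^8\rho$, and
$\omega^{12}$. For a line $x$, the vector $x+\frac12\hbar$ is supported on an
octad, as one sees from Lemma~\ref{lem.short}.

\subsection{Shape $\rho^3$}
Here $\Phi=20A_1$, $d=5$, and $\dim K''=1$. The octads containing the three
points of $\hbar$ cut out a projective plane of order $4$ on the other $21$
points. The cells correspond to the $16$ blocks of this plane that miss $\rb$.
Each of the $20$ points lies on four of them.

Let $k$ span $K''$. By Lemma~\ref{lem.cells}(3), a block that meets the
support of $k$ carries at most $4$ lines. If the support has at least three
points, at least $12-3=9$ blocks meet it, and $|\LL|\le80-9=71$. Otherwise, at
least three blocks meet the support in a single point. They carry no lines, so
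$|\LL|\le65$.

\subsection{Shape $\omega^8\rho$}
Here $\Phi=14A_1$, $d=3$, $\dim U=7$, and $\dim K''=2$. Consider the octads
that contain the point of $\rho$ and meet the octad of $\hbar$ in four points.
On the remaining $15$ points they cut out a Steiner system of $35$ triples.

Each triple $\tau$ determines, up to sign, a unit vector $a_\tau\in U$, which
is the residue of any line on $\tau$. The product $a_\tau\cdot a_{\tau'}$ is
$0$ for intersecting triples and $\pm\frac12$ for disjoint ones. In
particular, the seven triples through any point give an orthonormal basis of
$U$.

Only the $28$ triples that miss $\rb$ can carry lines. Call a triple
\emph{full} if it carries three. There are at least $72-2\cdot28=16$ full
triples, and each lies within one equivalence class of roots. Let $B$ be a
largest class, and let $z\ge1$ be the number of points outside $B$, including
$\rb$.

If $|B|\le7$, each point lies on at most three full triples, so there are at
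most $14$ of these. If $4\le z\le7$, their number is at most
\[
35-7z+\tbinom z2+\tfrac13\tbinom{z-1}2\le14.
\]
Hence $z\le3$. All full triples then lie in $B$, and $B$ contains $28$, $22$,
or at most $17$ triples for $z=1,2,3$, respectively.

Choose $k\in K''$, $k\ne0$, orthogonal to the roots in $B$, and let $k'$ be
its projection to $U$. Suppose first that $k'=0$. Then $k$ is supported on at
most two points. Of the six triples through one of these points that miss
$\rb$, at most one carries lines. So $|\LL|\le23\cdot3=69$.

Now let $k'\ne0$. The sum of $(k'\cdot a_\tau)^2$ over the triples through a
point is $k'^2$, and over all triples it is $5k'^2$. So the sum over
$\tau\subset B$ is at least $(5-z)k'^2$. Each term is at most $k'^2$, with
equality for at most one triple. Hence at least $6-z$ triples $\tau\subset B$
have $k'\cdot a_\tau\ne0$, and these carry no lines. Therefore
\[
|\LL|\le2\cdot28+\#\{\tau\subset B\}-3(6-z)\le69.
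\]

\subsection{Shape $\omega^{12}$}\label{s.dodecad}
Now $\hbar=\frac12\sum_{p\in O}r_p$ for a dodecad $O$. Here $\Phi=11A_1$,
$d=2$, and $\dim U=11$.

Recall that the octads meeting $O$ in six points cut out a Steiner system
$S(5,6,12)$ on $O$. Each pair $\{i,j\}$ of points outside $O$ lies in two such
octads, and they bisect $O$. Let $s_{ij}\in\{\pm1\}^O$ be the sign vector of
this bisection, and put $a_{ij}=\frac14\sum_{p\in O}s_{ij}(p)r_p$. The cell on
$\{i,j\}$ consists of at most two of the four vectors
$a_{ij}+\frac12(\pm r_i\pm r_j)$.

Let $I$ be the set of points met by $\LL$, so that $|I|\le11$. Let $\Gamma$ be
the graph on $I$ whose edges are the cells containing two lines of $\LL$. Then
$\Gamma$ has at least $72-\binom{|I|}2$ edges. By Corollary~\ref{cor.12}, each
vertex has degree at least $13-|I|$.

The two lines of an edge differ by a vector $r_i\pm r_j\in M$. Let
$D\subset V$ be the span of these vectors. We claim that $\dim D\le8$.
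Otherwise, the projection to a $9$-dimensional subspace of $D$ would have
$e=9$ and $\sigma\le72$, contrary to Lemma~\ref{lem.frame}, since
$(1620-1368)^2>432\cdot90$. Hence $\Gamma$ has at least $|I|-8$ connected
components.
\begin{itemize}
\item If $|I|=11$, there are three components, of size at least $3$. They have
at most $16$ edges, whereas $17$ are needed.
\item If $|I|=10$, there are two components, of size at least $4$. They have
at most $21$ edges, whereas $27$ are needed.
\item If $|I|\le8$, then $|\LL|\le56$.
\end{itemize}
So $|I|=9$, the graph $\Gamma$ is complete, and $\dim D=8$. After changing the
signs of some $r_i$, the space $D$ is spanned by the differences $r_i-r_j$,
and
\[
\LL=\bigl\{a_{ij}\pm\tfrac12(r_i-r_j)\bigm|i,j\in I,\ i<j\bigr\}.
\]

\begin{proposition}\label{prop.M}
One has $V=U\oplus D$, $M=N\cap V$, and $t(C)=72$.
\end{proposition}

\begin{proof}
The first equality holds because $V\subset U\oplus D$ and $\dim V=19$. Hence
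every line meets two points of $I$ and lies in one of the $36$ cells. These
are already filled by $\LL$, so $t(C)=72$.

By Proposition~\ref{prop.embed}(1), it suffices to compare $M$ and $N\cap V$
over $\Z_3$. There, $N\cap V$ consists of the combinations of the roots in
$O\cup I$ whose coefficients sum to zero on each of $O$ and $I$. The lattice
$M$ contains $r_i-r_j$ and $4a_{ij}$ for $i,j\in I$. So we must show that a
vector $u\in\F_3^O$ orthogonal to all $s_{ij}$, $i,j\in I$, is constant.

For $i\notin O$, the all-one vector and the eleven vectors $s_{ij}$ are the
rows of a Hadamard matrix $H_i$ of order $12$. Suppose that $v=H_iu$ has at
most four nonzero entries. Over $\F_3$ we have $v\cdot v=0$ and
$H_i^{\mathsf T}v=0$. So $v$ has weight $0$ or $3$. Weight $3$ would make three
rows of $H_i$ equal up to sign. Hence $v=0$.

This applies first to each $i\in I$, and then to the three other points
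outside $O$. It follows that $u$ has sum zero on every block of $S(5,6,12)$.

Fix four points $p_1,p_2,p_3,p_4\in O$. Eight blocks contain the first three
but not $p_4$, and every other point lies in three of these blocks. Summing
over them gives $u(p_1)+u(p_2)+u(p_3)=0$. Since the points are arbitrary, $u$
is constant.
\end{proof}

\section{Proofs of the main results}\label{S.proofs}

\subsection{Proof of Theorem~\ref{th.main}: the bound}
We assumed that $t(C)\ge72$ and found in Proposition~\ref{prop.M} that
$t(C)=72$.

\subsection{Proof of Theorem~\ref{th.main}: uniqueness}
The Mathieu group $M_{24}$ is transitive on dodecads, and the stabilizer of $O$
is triply transitive on its complement. Hence the lattice $M=N\cap V$, with its
coset of lines, is unique up to isometry. So is the pair $(\NS(X),h)$.

Let $r_1',r_2',r_3'$ be the roots indexed by the points outside $O\cup I$, and
put $b=\sum_{i\in I}r_i$, so that $b^2=18$. Then
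\[
K=\Z\hbar\oplus\bigl\langle r_1',\,r_2',\,r_3',\,
 \tfrac12(b+r_1'+r_2'+r_3')\bigr\rangle,\qquad\det K=216.
\]
By~\eqref{eq.discr}, $\discr T$ is the opposite of the orthogonal complement of
$\frac12\hbar$ in $\discr K$. Its $2$-part has three nonzero elements
$\frac12(r_i'+r_j')$, all of square $1$. Its $3$-part is $\Z/3\oplus\Z/9$,
generated by $\frac13\hbar$ and $\frac29b$.

So the form of $T$ is six times an integral form of determinant $3$. The form
$\langle6\rangle\oplus\langle18\rangle$ is excluded, because its discriminant
has an element of order $2$ with non-integral square. Therefore
\[
T\cong\begin{pmatrix}12&6\\6&12\end{pmatrix}.
\]

The group $O(\discr T)$ has order $6\cdot12=72$. Indeed, on the $2$-part it is
$S_3$. On the $3$-part there are six choices for the image of the generator of
order $3$, and then two for the other generator.

The following isometries of $N$ preserve $M$ and its coset of lines:
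\begin{itemize}
\item the elements of $M_{24}$ preserving $O$ and $I$, which permute the
$r_i'$ arbitrarily;
\item the change of sign of all roots in $O$, or of all roots in $I$.
\end{itemize}
They give isometries of $(\NS(X),h)$. Their image
$G\subset O(\discr T)$ is $S_3\times\{\pm1\}^2$, of order $24$, and it acts on
the $3$-part through a group of exponent $2$. A rotation $u$ of $T$ of order
$3$ acts nontrivially on the $3$-part. Hence
\begin{equation}\label{eq.cosets}
O(\discr T)=\langle u\rangle\,G.
\end{equation}

Now let $X_1,X_2$ come from two sextics with $72$ tritangents. Choose an
isometry $\NS(X_1)\to\NS(X_2)$ preserving $h$. Since $T$ admits a reflection,
we can also choose an isometry $T_1\to T_2$ preserving the orientations defined
by the periods. In rank $2$, such an isometry preserves the Hodge structures.

By~\eqref{eq.cosets}, we can adjust the two maps so that they agree on the
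discriminant groups. They then extend to a Hodge isometry
$H^2(X_1;\Z)\to H^2(X_2;\Z)$ preserving the ample class $h$. By the global
Torelli theorem~\cite{PSS}, it is induced by an isomorphism of polarized
surfaces. So the two sextics are projectively equivalent.

\subsection{Proof of Theorem~\ref{th.main}: the equation}
It remains to find $72$ tritangents to the curve~\eqref{eq.curve}. This curve
is smooth: it is the pull-back under $z_i\mapsto z_i^3$ of a smooth conic that
is transversal to the coordinate lines and misses their intersection points.

The curve is invariant under the Hessian group. This group permutes
transitively the twelve points
\[
(1:0:0),\quad(0:1:0),\quad(0:0:1),\quad(1:\zeta:\zeta'),\qquad
\zeta^3=\zeta'^3=1;
\]
see~\cite{AD} for both facts. On a line $z_0=cz_1$ with $c^3=-2$, the equation
of the curve restricts to $(z_2^3+5z_1^3)^2$. By symmetry, the three lines with
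$c^3=-\frac12$ are tritangents as well.

These six lines pass through $(0:0:1)$ and through none of the other eleven
points. Their images under the Hessian group are therefore $6\cdot12=72$
distinct tritangents.\qed

\end{document}
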